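# Uniform density profiles beyond the Thomas–Fermi approximation for miscible multi-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a miscible mixture of any number of Bose–Einstein condensates, with arbitrary masses and smooth traps, in dimension $D=1,2,3$. We prove that the densities are approximated at every point by the unique ground solution of a universal system of Painlevé type. For nondegenerate boundaries the error is $O(\varepsilon^{4/3})$, where $\varepsilon$ is the semiclassical parameter, compared with $\varepsilon^{2/3}$ for the Thomas–Fermi approximation. This order is optimal, and it persists where boundaries cross or merge. For two components in a common isotropic harmonic trap, the only degenerate case is the frontier at which a hole opens in one component. There we derive a second universal equation, with error $O(\varepsilon^2)$.

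## I. Introduction

Mixtures of Bose–Einstein condensates have been made from different spin states of one atom [1] and from different elements [2]. Large clouds are usually described by the Thomas–Fermi (TF) approximation, which drops the kinetic energy [3,4]. It gives densities with sharp edges and is least accurate at those edges. For a single condensate, the edge is smoothed by the Hastings–McLeod solution of the second Painlevé equation [5–7]. This was proved by Gallo and Pelinovsky [8] for harmonic traps and by Karali and Sourdis [9] for general planar traps.

Polo et al. [10] showed, by a formal derivation and numerical comparisons, that the same scalar equation describes all three boundaries of a miscible two-component condensate in an isotropic harmonic trap. Their derivation fails when two boundaries approach each other. It also fails near the frontier between the coexisting and spatially separated regimes, where the innermost boundary shrinks to a point. The strongest rigorous results known to us are those of Aftalion, Noris and Sourdis [11], for two discs or a disc and an annulus in the plane, and of Gallo [12], who expanded the configuration of two balls to all orders. Both works treat two components of equal mass in a common isotropic harmonic trap, with distinct TF radii and away from the frontier. They do not cover clouds displaced by gravity, whose boundaries can intersect [4].

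Here we remove the restrictions on the number of components, the masses, the shape of the traps and the separation of the boundaries (Theorem 2). We also resolve the frontier (Theorem 3). Together these results cover every miscible choice of parameters in the model of Ref. [10]. The main tool is a pointwise comparison of two solutions that needs no comparison principle for the coupled system. It builds on the uniqueness argument of Brezis and Oswald [13], the cutoff method of Brezis [14], and the exponential weights used by Nazar and Ortner [15] in Thomas–Fermi–von Weizsäcker theory. Unlike in Ref. [15], the densities here have no uniform lower bound, and after rescaling they have no uniform upper bound.

Section II introduces the equations and the TF boundaries. In Sec. III we solve the universal equation and bound its error. Section IV estimates the chemical potentials. In Sec. V we give the profiles at isolated, merging and crossing boundaries and at the frontier, and Sec. VI concludes.

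## II. Ground state of a multi-component condensate

### A. Gross–Pitaevskii equations and the Thomas–Fermi limit

Consider $K$ components in $\mathbb R^D$, with $D\le3$. We measure lengths in units of the cloud size $L_0$ and energies in units of a typical chemical potential $E_0$. For a reference mass $m$, set
$$\varepsilon^2=\frac{\hbar^2}{2mL_0^2E_0},\qquad d_j=\frac m{m_j},\qquad h=\varepsilon^{2/3}.$$
In a harmonic trap with fixed scattering lengths, $\varepsilon\propto N_{\rm at}^{-2/(D+2)}$, where $N_{\rm at}$ is the number of atoms.

Powers of vectors are taken componentwise. The ground state $u=(u_1,\dots,u_K)$ is the positive minimizer of
$$\int\sum_j\left(\varepsilon^2d_j|\nabla u_j|^2+V_ju_j^2\right)+\tfrac12\,u^2\cdot Gu^2$$
with prescribed populations $\int u_j^2=M_j>0$. It satisfies
$$-\varepsilon^2d_j\Delta u_j+U_ju_j=0,\qquad U=Gu^2-P,\qquad P=\mu-V.\tag{1}$$
The traps $V_j\ge0$ are $C^2$ and tend to infinity at infinity. Miscibility means that the symmetric matrix $G=(g_{jk})$ has smallest eigenvalue $\gamma>0$. Its off-diagonal entries may have either sign.

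For $p\in\mathbb R^K$, let $N(p)$ minimize $\frac12\nu\cdot G\nu-p\cdot\nu$ over $\nu_j\ge0$, and put $T(p)=GN(p)-p$. The minimizer is characterized by
$$N_j\ge0,\qquad T_j\ge0,\qquad N_jT_j=0.$$
These conditions give
$$\big(N(p)-N(p')\big)\cdot(p-p')\ge\gamma\,|N(p)-N(p')|^2.\tag{2}$$
Thus $N$ is Lipschitz. It is also positively homogeneous of degree one. The TF densities are $N(\mu^0-V)$, where the TF chemical potentials $\mu^0$ are fixed by $\int N(\mu^0-V)=M$.

All limits are $\varepsilon\to0$. The arguments are unchanged if $G$, $d_j$ and $M_j$ depend on $\varepsilon$ and converge to admissible values. Hypotheses are then imposed on the limiting parameters.

### B. Thomas–Fermi boundaries

The function $\sigma_j=N_j(P)-T_j(P)$ is positive where component $j$ is present, and it vanishes on the boundary of that component. For a set $S$ of other components, define
$$P_j^S=P_j-G_{jS}G_{SS}^{-1}P_S,\qquad g_j^S=g_{jj}-G_{jS}G_{SS}^{-1}G_{Sj}>0.$$
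Where the other components present are exactly those in $S$, eliminating them gives $T_j=g_j^SN_j-P_j^S$. There $\sigma_j$ equals either $P_j^S$ or $P_j^S/g_j^S$.

We call the boundaries *nondegenerate* if the following holds at $\mu=\mu^0$.

**(ND)** Whenever $\sigma_j(x)=0$, there is a unit vector $e$ such that $e\cdot\nabla P_j^S(x)>0$ for every $S$ with
$$\{k:\sigma_k(x)>0\}\subset S\subset\{k\ne j:\sigma_k(x)\ge0\}.$$

At an isolated boundary this says that one gradient is nonzero. It also holds at transversal crossings. Indeed, let $S_0$ be the set of components present at $x$, and suppose that the vectors $\nabla P_k^{S_0}(x)$ with $\sigma_k(x)=0$ are linearly independent. Then one can take $e$ orthogonal to all of them except the $j$th.

The zero sets of the $\sigma_j$ are compact, so (ND) provides $c,\delta>0$ with the following property for $|\mu-\mu^0|\le\delta$:
$$|\sigma_j(x)|\le\delta\ \Longrightarrow\ \sigma_j\text{ increases at a rate}\ge c\text{ along some fixed }e\text{ in }B(x,\delta).\tag{3}$$
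Here $B(x,\delta)$ is the ball of radius $\delta$ about $x$. Integration along lines parallel to $e$ then gives, for bounded $\Omega$,
$$\big|\{x\in\Omega:|\sigma_j(x)|\le t\}\big|\le Ct.\tag{4}$$

By the *harmonic model* we mean $K=2$ and $V_1=V_2=r^2$, with any masses. In this model (ND) fails only at the frontier of Ref. [10]. To see this, let $\sigma_j(x)=0$ and let $k$ be the other component. If $\sigma_k(x)\le0$, then $x\neq0$, since otherwise the trap would be empty. There are three cases.

- If $\sigma_k(x)<0$, only $P_j$ occurs in (ND), and $\nabla P_j(x)\ne0$.
- If $\sigma_k(x)=0$, then $\mu_1=\mu_2$ and $N(P)=(\mu_1-r^2)_+N(1,1)$. Both populations are positive, so $g_{12}<\min(g_{11},g_{22})$. Hence $P_j$ and $P_j^{\{k\}}$ both decrease with $r$.
- If $\sigma_k(x)>0$, only $P_j^{\{k\}}=\mathrm{const}-(1-g_{12}/g_{kk})r^2$ occurs. Its gradient can vanish at $x$ only if the constant is zero. If also $g_{12}\le g_{kk}$, then $P_j\le(g_{12}/g_{kk})(P_k)_+$ everywhere, which forces $M_j=0$.

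The only failure is therefore $x=0$ with $g_{12}>g_{kk}$ and $P_j^{\{k\}}(0)=0$. This is the frontier.

## III. Universal equation

### A. Overview

A *ground solution* for a continuous potential $P$ is a nonnegative $C^2$ solution of Eq. (1) for which each form
$$q_j^u[\psi]=\int\varepsilon^2d_j|\nabla\psi|^2+U_j\psi^2$$
is nonnegative on compactly supported functions. This is automatic if $u_j>0$, since then $q_j^u[\psi]=\varepsilon^2d_j\int u_j^2|\nabla(\psi/u_j)|^2$. It is a restriction only on components that vanish identically.

To *rescale with length $\ell$* about $x$ is to make the replacements
$$u\to\frac\ell\varepsilon\,u(x+\ell y),\qquad P\to\frac{\ell^2}{\varepsilon^2}\,P(x+\ell y).$$
The result is a ground solution with $\varepsilon=1$. For $\ell=h$, densities and potentials are divided by $h$.

**Theorem 1.** *For $\varepsilon=1$ and any locally Lipschitz $P$, Eq. (1) has exactly one ground solution on $\mathbb R^D$. No condition at infinity is needed.*

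For $a_j\in\mathbb R$ and $b_j\in\mathbb R^D$, let $w(y;a,b)$ denote the ground solution of the *universal equation*
$$d_j\Delta w_j=\Big(\sum_kg_{jk}w_k^2-a_j-b_j\cdot y\Big)w_j.\tag{5}$$
For $b=0$ it is the TF state, $w^2=N(a)$.

**Theorem 2.** *Uniformly for $x$ and $y$ in bounded sets, the ground state satisfies*
$$u_j^2(x+hy)=h\,w_j^2\big(y;\,P(x)/h,\,\nabla P(x)\big)+\mathcal R_j.\tag{6}$$

*(a) For all traps, $\mathcal R_j=O(h^{1+(4-D)/16})$.*

*(b) Under (ND), $\mathcal R_j=O(h^2)=O(\varepsilon^{4/3})$, and the error in $u_j$ itself is $O(\varepsilon)$. These bounds remain true if $\mu$ is replaced by $\mu^0$ in $P$.*

*(c) The exponent $4/3$ cannot be improved.*

At $y=0$, Eq. (6) gives the densities at any point in terms of the potentials and their gradients at that point. It requires no matching between regions.

### B. Comparison of two solutions

In this subsection $\varepsilon=1$. Let $u$ and $v$ be ground solutions for potentials $P$ and $Q$, defined near the closure of the ball $B_R=B(0,R)$ under discussion. Put
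$$\varphi=u-v,\qquad z=u^2-v^2,\qquad f=P-Q.$$
Then $\varphi_j^2\le|z_j|$ and $\max(u_j^2,v_j^2)\,\varphi_j^2\le z_j^2$. Constants may depend on $G$, the $d_j$ and the stated bounds, but never on the size of $P$.

We say that $u$ has a *gap* on a set if, for some $\Lambda\geq1$,
$$U_j+\Lambda u_j^2\ge1/\Lambda\quad\text{there, for all }j.$$

**Lemma 1.** *Let $R\ge2$.*

*(i) We have $\|z\|_{L^2(B_{R/2})}\le C\big(\|f\|_{L^2(B_R)}+R^{D/2-2}\big)$.*

*(ii) If $u$ or $v$ has a gap on $B_R$, there are $C,\theta>0$, depending on $\Lambda$, such that*
$$\|\varphi\|_{L^2(B_1)}\le C\Big(\sup_{B_R}e^{-\theta|y|}|f|+e^{-\theta R}\Big).$$

*Proof.* Subtracting the equations gives
$$(-d_j\Delta+U_j^u)\varphi_j=-(Gz-f)_jv_j,\qquad(-d_j\Delta+U_j^v)\varphi_j=-(Gz-f)_ju_j.\tag{7}$$
Multiply both by $\chi^2\varphi_j$, where $\chi$ is a Lipschitz cutoff, then integrate and add:
$$\sum_j(q_j^u+q_j^v)[\chi\varphi_j]+\int\chi^2z\cdot Gz=\int\chi^2f\cdot z+2\sum_jd_j\int|\nabla\chi|^2\varphi_j^2.$$
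Choose $\chi=\zeta^2e^{-2\theta|y|}$, where $0\le\zeta\le1$, $\zeta=1$ on $B_{R/2}$, $\zeta=0$ outside $B_R$ and $|\nabla\zeta|\le2/R$. Then
$$|\nabla\chi|^2\le8\theta^2\chi^2+32R^{-2}e^{-\theta R}\chi.$$
In the term coming from the last summand, use $\varphi_j^2\le|z_j|$. Young's inequality then gives
$$\sum_j(q_j^u+q_j^v)[\chi\varphi_j]+\frac\gamma2\int\chi^2|z|^2\le C\int\chi^2\big(|f|^2+\theta^2|\varphi|^2\big)+CR^{D-4}e^{-2\theta R}.$$
The forms are nonnegative, so $\theta=0$ gives (i).

If, say, $u$ has a gap, then
$$q_j^u[\chi\varphi_j]+\Lambda\int\chi^2z_j^2\ge\Lambda^{-1}\int\chi^2\varphi_j^2.$$
The left side of the previous inequality is therefore at least $c\int\chi^2|\varphi|^2$. Taking $\theta$ small gives (ii). ∎

The next step turns these bounds into pointwise ones. Standard elliptic estimates do not suffice, because the densities, and hence the healing lengths, may differ by arbitrarily large factors.

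**Lemma 2.** *Suppose that $|u^2-N(p)|$, $|v^2-N(p)|$ and $|P-p|$ are at most $A$ on $B_1$, for some constant vector $p$. Then*
$$|z(0)|+|\varphi(0)|\le C(A)\Big(\sup_{B_1}|f|+\|\varphi\|_{L^2(B_1)}\Big).$$

*Proof.* Put $Z=\sup_{B_1}(|z|+|\varphi|)$, $F=\sup_{B_1}|f|$ and $I=\|\varphi\|_{L^2(B_1)}$. We first show that
$$|z(0)|+|\varphi(0)|\le Z/16+C(F+I).\tag{8}$$
Let $\nu=N(p)$, so that $|U^u-T(p)|\le C$ on $B_1$. Fix a large $\Gamma$, and call component $j$ *dense* if $\nu_j\ge\Gamma$.

If $j$ is not dense, then $u_j,v_j\le\sqrt{\Gamma+A}$ and $U_j^u\ge-C$. Equation (7) and Kato's inequality give $-\Delta|\varphi_j|\le C_\Gamma(Z+F)$. The mean value inequality on balls of radius $\rho\le1/2$ then yields, on $B_{1/2}$,
$$|z_j|+|\varphi_j|\le J:=C_\Gamma\big[\rho^{-D/2}I+\rho^2(Z+F)\big].$$

If $j$ is dense, then $T_j(p)=0$, so $|U_j^u|\le C$. Moreover, $u_j/\sqrt{\nu_j}$ and $v_j/\sqrt{\nu_j}$ equal $1+O(1/\Gamma)$. Hence
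$$Y_j:=2\sqrt{\nu_j}\,\varphi_j=z_j\big(1+O(1/\Gamma)\big).$$
Let $G'$ be the block of $G$ belonging to the dense components, and let $\mathcal D=\operatorname{diag}(d_j/2\nu_j)$. Dividing the first equation in (7) by $\sqrt{\nu_j}$ gives
$$-\mathcal D\Delta Y+G'Y=O(Z/\Gamma+F+J)\quad\text{on }B_{1/2}.$$

Now expand $X=G'^{1/2}Y$ in an orthonormal eigenbasis of $G'^{-1/2}\mathcal DG'^{-1/2}$. The system decouples into
$$-\lambda_i\Delta X_i+X_i=r_i,\qquad0<\lambda_i\le C/\Gamma,\qquad|r_i|\le C(Z/\Gamma+F+J).$$
The constants depend neither on $\Gamma$ nor on the ratios of the $\nu_j$. On $B_{1/2}$, the function
$$\sup|r_i|+(4|y|^2+8D\lambda_i)\sup|X_i|$$
is a barrier for $\pm X_i$. Thus $|Y(0)|\le C(Z/\Gamma+F+J)$. Choosing first $\Gamma$ large and then $\rho$ small proves (8).

To remove $Z$, set $t(y)=(1-|y|)/2$ and $\Theta=t^3|z|+t^2|\varphi|$. Rescaling $B(y,t(y))$ to the unit ball preserves the hypothesis, and $t\ge t(y)/2$ on that ball. Apply (8) to the rescaled solutions and multiply by $t(y)$. Since $t^{2-D/2}\le1$, we obtain
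$$\Theta(y)\le\tfrac8{16}\sup\Theta+C(F+I).$$
As $\Theta$ is bounded, $\sup\Theta\le2C(F+I)$. ∎

When the hypotheses of Lemmas 1(ii) and 2 both hold, we get the locality estimate
$$|z(0)|+|\varphi(0)|\le C\Big(\sup_{B_R}e^{-\theta|y|}|f|+e^{-\theta R}\Big).\tag{9}$$
The hypothesis of Lemma 2 is supplied by the following bound, whose proof uses a doubling argument as in Ref. [16].

**Lemma 3.** *If $P$ has Lipschitz constant $L$ on $B_1$, then $|u^2(0)-N(P(0))|\le C(L)$.*

*Proof.* Write $\mathcal E=|u^2-N(P)|$, and suppose that $\mathcal E(0)\to\infty$ along a sequence of examples. Let $y_1$ maximize $(1-|y|)^2\mathcal E(y)$, and put $H=\mathcal E(y_1)\ge\mathcal E(0)$. Then $\mathcal E\le4H$ on the ball of radius $(1-|y_1|)/2$ about $y_1$.

Rescale with length $H^{-1/2}$ about $y_1$. We obtain ground solutions on balls of radius at least $\sqrt{\mathcal E(0)}/2\to\infty$. Their new error functions are at most $4$ and equal $1$ at the origin. Their potentials have Lipschitz constants $LH^{-3/2}\to0$.

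Compare each with the constant ground solution $v=\sqrt{N(p)}$, where $p$ is the new potential at the origin. For each fixed $R$, Lemma 1(i) gives
$$\limsup\|z\|_{L^2(B_1)}\le CR^{D/2-2}.$$
Hence $z\to0$ in $L^2(B_1)$, and $\varphi\to0$ there because $\varphi_j^2\le|z_j|$. Lemma 2 now gives $z(0)\to0$, contradicting $|z(0)|=1$. ∎

Returning to the original units with $\ell=h$, we find that on bounded sets
$$|u^2-N(P)|+|U-T(P)|\le C_0h.\tag{10}$$

### C. Solving the universal equation

*Proof of Theorem 1.* If two ground solutions have the same potential, Lemma 1(i) with $R\to\infty$ gives $z=0$, because $D<4$.

For existence, minimize
$$\int_{B_R}\sum_j\left(d_j|\nabla u_j|^2-P_ju_j^2\right)+\tfrac12u^2\cdot Gu^2$$
with zero boundary values and no constraint on the populations. The functional is coercive, and the minimizer may be taken nonnegative. It is a classical solution. Each component is positive or identically zero, and in the second case minimality gives $q_j^u\ge0$.

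These ground solutions are locally bounded, uniformly in $R$, by Lemma 3. Elliptic estimates give a subsequence that converges in $C^2_{\rm loc}$. The inequalities $q_j^u\ge0$ pass to the limit. ∎

### D. Error of the universal profile

*Proof of Theorem 2.* Rescale with length $h$ about $x$, and take $v=w$. Both potentials have bounded gradients near the origin, so Lemma 3 verifies the hypothesis of Lemma 2. Taylor's formula gives
$$|f(y)|\le Ch(1+|y|^2)\quad\text{for }|y|\le1/h.\tag{11}$$
We argue at $y=0$. For other bounded $y$, one centers the lemmas at that point.

(a) Lemma 1(i) with $R=h^{-1/4}$ gives $\|z\|_{L^2(B_1)}\le Ch^{(4-D)/8}$. Therefore $\|\varphi\|_{L^2(B_1)}\le Ch^{(4-D)/16}$, and Lemma 2 gives the claim.

(b) Proposition 1 below, whose proof does not use Theorem 2, shows that $\mu-\mu^0=O(h^2)$. Thus (3) applies, and (11) holds with either choice of chemical potentials. We verify that the rescaled ground state has a gap on $B_{1/h}$, working in the original units.

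By (10), $U_j\ge-C_0h$ throughout the bounded region concerned. If $\sigma_j\le-(C_0+1)h$ at a point, then $U_j\ge h$ there. If $\sigma_j\ge(C_0+1)h$, then $u_j^2\ge h$.

At any remaining point, (3) provides a second point within a distance $C_1h$ at which $\sigma_j\ge(C_0+1)h$, and hence $u_j^2\ge h$. On the ball of radius $2C_1h$ about the first point we have $|U_j|\le Ch$. Harnack's inequality in the rescaled variable gives $u_j^2\ge ch$ at the first point.

In all three cases $U_j+\Lambda u_j^2\ge h$ for a fixed $\Lambda$, which is the gap. Equations (9) and (11) give $|z(0)|+|\varphi(0)|\le Ch$. Undoing the scaling proves (b).

(c) Take $K=1$, $D=2$, $g_{11}=d_1=1$ and $V=r^2$, and choose $x$ with $P(x)=0$. Then $f=-h|y|^2$, and $w$ is a rescaling of the Hastings–McLeod function $\Phi$ of Sec. V A.

Applying (9) about $y$ gives $|\varphi(y)|\le Ch(1+|y|^2)$ for $h|y|^2\le1$. By (7), a subsequence of $\varphi/h$ converges locally to a function $\psi=O(1+|y|^2)$ with
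$$(-\Delta+U^w+2w^2)\psi=-|y|^2w.$$
The potential here is a positive multiple of $\xi+3\Phi^2(\xi)$, whose infimum is positive [8, Lemma 2.2]. The maximum principle gives $\psi<0$. Hence $\mathcal R/h^2\to2w(0)\psi(0)\neq0$ along the subsequence. ∎

The proof of (b) also gives higher orders. If $V\in C^{n+1}$, replace the linear potential in (5) by the Taylor polynomial of degree $n$ of the rescaled $P$, using the exact $\mu$. The density error is then $O(h^{n+1})$.

## IV. Thomas–Fermi chemical potentials

### A. Overview

To express the profiles in terms of the atom numbers, we need to compare $\mu$ with $\mu^0$.

**Proposition 1.** *We always have $\mu-\mu^0=O(h)$. Under (ND), and also at the frontier of the harmonic model, $\mu-\mu^0=O(h^2)$.*

A fixed trial state shows that the energy is bounded. Multiplying Eq. (1) by $u_j$ and integrating then shows that $\mu$ is bounded.

Choose a ball outside which every $P_j\le-1$. Let $\chi$ vanish on that ball and equal $1$ outside a larger ball $\Omega$. Multiply Eq. (1) by $\chi^2u_j$, integrate and sum over $j$. Since $u^2\cdot Gu^2\ge0$, the population outside $\Omega$ is $O(\varepsilon^2)$. With $\mathcal M(\mu)=\int N(\mu-V)$, it follows that
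$$|\mathcal M(\mu)-M|\le\int_\Omega|u^2-N(P)|+C\varepsilon^2.\tag{12}$$
By (10), every limit point of $\mu$ solves $\mathcal M(\mu^0)=M$. By (2), any two solutions give the same TF densities. They therefore coincide, since $\mu^0_j=V_j+(GN)_j$ wherever $N_j>0$. Thus $\mu\to\mu^0$.

Let $\delta N=N(\mu-V)-N(\mu^0-V)$. On a fixed ball where component $j$ is present, $\mu_j-\mu_j^0=(G\,\delta N)_j$. Combining this with (2) gives
$$c|\mu-\mu^0|^2\le\gamma\int|\delta N|^2\le|\mu-\mu^0|\,|\mathcal M(\mu)-M|.$$
Hence $|\mu-\mu^0|$ is at most a constant times the right side of (12), which is $O(h)$ by (10). For the remaining claims, we must show that the integral in (12) is $O(h^2)$.

### B. Nondegenerate boundaries

Put $\kappa(x)=\min(1,|\sigma_1(x)|,\dots,|\sigma_K(x)|)$. We claim that
$$|u^2-N(P)|\le Ch\min(1,h^2/\kappa^2),\tag{13}$$
where $C$ depends on the traps only through local bounds on their first two derivatives.

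By (10), we may assume that $\kappa/h$ is large. On $B(x,c\kappa)$, no $\sigma_j$ changes sign and all $|\sigma_j|\ge\kappa/2$. There $v=\sqrt{N(P)}$ is a ground solution for the potential
$$Q_j=\begin{cases}P_j-\varepsilon^2d_j\Delta v_j/v_j&\text{if }j\text{ is present},\\ P_j&\text{otherwise},\end{cases}$$
and $|P-Q|\le C\varepsilon^2/\kappa^2$.

Rescale with length $2\varepsilon/\sqrt\kappa$, so that the unit of density is $\kappa/4$. The rescaled $P$ has bounded gradient, and $f=O((h/\kappa)^3)$. Also, $v$ has a gap on a ball of radius $R=\frac c2(\kappa/h)^{3/2}$. Lemma 3 and (9) bound the rescaled $z(0)$ by $C(h/\kappa)^3$, which proves (13).

Under (ND), (4) and (13) give
$$\int_\Omega|u^2-N(P)|\le Ch^2+C\int_h^1h^3t^{-2}\,dt=O(h^2).$$

### C. The frontier

At the frontier, the preceding estimate holds outside a small fixed ball about the origin. Inside that ball one component is present with density bounded below. For the other, the effective potential has the form $\beta r^2-\alpha$ with $\beta>0$.

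Consider a shell $\rho\le r\le2\rho$ in this ball, with $\rho\ge\sqrt\varepsilon$. The substitution
$$x=\rho x',\qquad u=\rho u',\qquad P=\rho^2P'$$
preserves Eq. (1), with $\varepsilon'=\varepsilon/\rho^2\le1$. On $1\le|x'|\le2$, the constants in (4) and (13) are independent of $\rho$ and $\alpha$. The shell therefore contributes at most
$$C\rho^{D+2}(\varepsilon/\rho^2)^{4/3}=C\varepsilon^{4/3}\rho^{D-2/3}.$$
The sum over dyadic shells is $O(\varepsilon^{4/3})$. By Lemma 3 with length $\sqrt\varepsilon$, the ball $r\le2\sqrt\varepsilon$ contributes $O(\varepsilon^{1+D/2})$. This completes the proof of Proposition 1. ∎

## V. Density profiles around the boundaries

### A. Isolated boundaries

The Hastings–McLeod function is the positive solution of
$$\Phi''=(\xi+\Phi^2)\Phi,\qquad\Phi\sim\sqrt2\,\mathrm{Ai}(\xi)\ \ (\xi\to+\infty),\qquad\Phi\sim\sqrt{-\xi}\ \ (\xi\to-\infty).$$
Its asymptotic expansions [7; 8, Proposition 2.1] show that $\Phi^2-(-\xi)_+$, $(\Phi^2)'$ and $(\Phi^2)''$ are bounded.

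**Corollary 1.** *Suppose that, at $\mu=\mu^0$, only $\sigma_s$ vanishes at $x_*$. Let $S$ be the set of components present there, and assume $\nabla P_s^S(x_*)\neq0$. Then, in a fixed neighborhood of $x_*$,*
$$u_s^2=\frac E{g_s^S}\,\Phi^2\!\left(-\frac{P_s^S}{E}\right)+O(\varepsilon^{4/3}),\qquad E=\big(\varepsilon^2d_s|\nabla P_s^S|^2\big)^{1/3},\tag{14}$$
$$u_S^2=G_{SS}^{-1}\big(P_S-G_{Ss}u_s^2\big)+O(\varepsilon^{4/3}).\tag{15}$$

*Proof.* Rescale with length $h$ about a point near $x_*$, and work on $B_{\delta/h}$ with $\delta$ small. Let $v_s$ be the Hastings–McLeod solution of the scalar equation with coupling $g_s^S$ and with the linearization of $P_s^S$ as its potential. Set
$$v_S^2=G_{SS}^{-1}(P_S-G_{Ss}v_s^2),$$
and let the remaining components of $v$ vanish.

For $k\in S$ we have $v_k^2\ge c/h$, while $\nabla v_k^2$ and $\Delta v_k^2$ are bounded. So $v$ solves Eq. (1) for a potential $Q$ with
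$$f_k=d_k\Delta v_k/v_k=O(h)\quad(k\in S),\qquad f_s=O(h|y|^2),$$
and with all other $f_j$ zero.

The absent components have $U_j^v\ge c/h$, and $\inf(\xi+3\Phi^2)>0$. Hence $v$ is a ground solution with a gap. The hypothesis of Lemma 2 holds for $u$ by Lemma 3, and for $v$ because $\Phi^2-(-\xi)_+$ is bounded. Estimate (9) completes the proof. ∎

The elimination of $S$ used here is that of Refs. [10,11]. In the harmonic model, Eq. (14) gives the outer, inner and innermost profiles of Ref. [10]. It also shows that the TF error (10) is exactly of order $h$.

### B. Merging and crossing boundaries

In the harmonic model, the inner and outer boundaries coincide when $\mu_1^0=\mu_2^0$. This occurs for any $g_{12}<\min(g_{11},g_{22})$, at the population ratio
$$\frac{M_1}{M_2}=\frac{g_{22}-g_{12}}{g_{11}-g_{12}}.$$
Merging is thus not confined to weak coupling between the components.

Condition (ND) holds at this ratio. Write $\mu_j=R^2+ha_j$ and $r=R+hy$, where $R$ is the common limiting radius. By Theorem 1, $w$ is invariant under tangential translations. Theorem 2 therefore gives $u_j^2=hw_j^2(y)+O(\varepsilon^{4/3})$ for bounded $y$, where
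$$d_jw_j''=\big(2Ry-a_j+g_{j1}w_1^2+g_{j2}w_2^2\big)w_j,\qquad j=1,2.\tag{16}$$
Up to translation, the merger is described by the single parameter $a_1-a_2$. The coupled Painlevé II system of random matrix theory [17] has this form with all $g_{jk}$ equal, which lies outside the miscible range.

For $d_1=d_2=1$ and $a_1=a_2=0$, the two components are proportional, as Gallo observed for Eq. (1) [12]. Then
$$w_j^2=c_j\,(2R)^{2/3}\,\Phi^2\big((2R)^{1/3}y\big),\qquad c=G^{-1}(1,1)^{\mathsf T}.$$
The scalar formula for an inner boundary of component $j$ would predict a width that differs from this by the factor $(1-g_{12}/g_{kk})^{-1/3}$, with $k\ne j$. For $g_{12}\neq0$ it is therefore wrong at leading order, and Eq. (16) is needed.

For two components in displaced or differently shaped traps, the boundaries may cross transversally. Then $b_1$ and $b_2$ are independent, and uniqueness shows that $w$ depends only on the two coordinates in their span. Equation (5) in that plane gives the densities at the crossing, with the same error $O(\varepsilon^{4/3})$.

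### C. The frontier between the two regimes

In the harmonic model, let $s$ be the component that develops the hole and $k$ the other one. Write
$$P_s^{\{k\}}=\beta r^2-\alpha,\qquad\beta=\frac{g_{12}}{g_{kk}}-1>0,\qquad\alpha=\frac{g_{12}}{g_{kk}}\mu_k-\mu_s.$$
The frontier is $\alpha=0$. For $\alpha>0$, the hole has radius $R_s=\sqrt{\alpha/\beta}$. Define
$$\ell=\left(\frac{\varepsilon^2d_s}\beta\right)^{1/4},\qquad\tau=\frac\alpha{\beta\ell^2},\qquad g=g_{ss}-\frac{g_{12}^2}{g_{kk}}.$$
Let $\Phi_\tau$ be the ground solution of
$$\Delta\Phi_\tau=\big(\tau-|y|^2+\Phi_\tau^2\big)\Phi_\tau\quad\text{on }\mathbb R^D.\tag{17}$$
It is unique by Theorem 1, and hence radial. It is positive because $-\Delta+\tau-|y|^2$ is not a nonnegative operator.

**Theorem 3.** *Let the parameters approach the frontier with $\tau$ bounded. Then, uniformly for bounded $y$,*
$$u_s^2(\ell y)=\frac{\varepsilon\sqrt{\beta d_s}}g\,\Phi_\tau^2(y)+O(\varepsilon^2),$$
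$$u_k^2(\ell y)=\frac{\mu_k-\ell^2|y|^2-g_{12}u_s^2(\ell y)}{g_{kk}}+O(\varepsilon^2).$$
*If $\mu^0$ is used in place of $\mu$, the same formulas hold with error $O(\varepsilon^{4/3})$.*

*Proof.* Write $\langle y\rangle=1+|y|$. Lemma 3, applied to Eq. (17) after rescaling with length $\langle y\rangle^{-1/3}$ about $y$, gives
$$\big|\Phi_\tau^2-(|y|^2-\tau)_+\big|\le C\langle y\rangle^{2/3}.$$
Together with Harnack's inequality on bounded sets, this yields $c\langle y\rangle\le\Phi_\tau\le C\langle y\rangle$. The equation and interior gradient estimates then give $|\nabla\Phi_\tau|+|\Delta\Phi_\tau|\le C\langle y\rangle^3$.

Rescale Eq. (1) with length $\ell$ about the origin. In the rescaled variables, define
$$v_s=\sqrt{d_s/g}\;\Phi_\tau,\qquad v_k^2=(P_k-g_{12}v_s^2)/g_{kk}$$
on a ball of radius $R=\varepsilon^{-1/8}$ about the point of interest. There $v_k^2\ge c/\varepsilon$. The pair $v$ is a positive solution for a potential $Q$ with
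$$f_s=0,\qquad f_k=d_k\Delta v_k/v_k=O\big(\varepsilon\langle y\rangle^8\big).$$

The pair $v$ has a gap. For component $k$, this holds because $U_k^v=f_k$ is bounded and $v_k^2\ge c/\varepsilon$. For component $s$, it holds because $U_s^v\ge-C\langle y\rangle^{2/3}$ and $v_s^2\ge c\langle y\rangle^2$.

On a unit ball about a bounded point, the rescaled $P$ has bounded gradient. The hypothesis of Lemma 2 therefore holds for $u$ by Lemma 3, and for $v$ by construction. Estimate (9) gives $z=O(\varepsilon)$, which is $O(\varepsilon^2)$ in the original units.

If $v$ is built from $\mu^0$, Proposition 1 adds a term $O(\varepsilon^{1/3})$ to $f$. This gives the last statement. ∎

The sharp TF frontier is thus replaced by a crossover in which $\alpha$ is of order $\varepsilon\propto N_{\rm at}^{-2/(D+2)}$. On the TF frontier itself, the central density of component $s$ is not zero but
$$u_s^2(0)=\frac{\varepsilon\sqrt{\beta d_s}}{g}\,\Phi_0^2(0)+O(\varepsilon^{4/3}).$$
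In three dimensions this is a fraction of order $N_{\rm at}^{-2/5}$ of the peak density.

We can also quantify when the scalar profile of the innermost boundary becomes valid. Make the substitution of Sec. IV C with $\rho=R_s$ and apply Corollary 1. Its proof needs only a lower bound on the density of component $k$, so the constants are uniform for large $\tau$. The error in Eq. (14) is then $O(\varepsilon^{4/3}R_s^{-2/3})$. Relative to the density scale $(\varepsilon R_s)^{2/3}$ of the layer, this is $O(\tau^{-2/3})$. Theorem 3 and Eq. (14) together describe the whole opening of the hole.

## VI. Conclusions and remarks

We have proved that one universal system, Eq. (5), approximates the densities of any miscible mixture in smooth traps throughout the cloud. For nondegenerate boundaries, including those that merge or cross, its error is the square of the TF error, and this order is optimal. In a three-dimensional harmonic trap the error falls from $N_{\rm at}^{-4/15}$ to $N_{\rm at}^{-8/15}$ of the peak density. The scalar Painlevé equation is the special case of an isolated boundary. In the two-component harmonic model, the one degenerate case is governed by Eq. (17).

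The errors are absolute, so they do not give relative accuracy far into the exponential tails. For the symmetric configurations with separated boundaries treated in Refs. [11,12], those works contain finer information, such as explicit higher-order terms. Finally, our constants depend on the smallest eigenvalue of $G$. The simultaneous limit of large atom number and vanishing miscibility is not covered.
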